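# Differentially Private Reinforcement Learning with General Function Approximation at the Square-Root Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

In many applications of reinforcement learning each episode is the data of one person, and the policies deployed later should not reveal it. We study this problem for a general class of value functions, under the usual realizability and completeness assumptions. Without privacy, the regret over $K$ episodes grows as $\sqrt K$. With joint differential privacy, the best known bound grows as $K^{3/5}$. We close this gap. Let $H$ be the horizon and $L$ the logarithmic size of the class. (a) For MDPs with coverability $C$, we give an $(\epsilon,\delta)$-private algorithm with regret $\tilde O(H^{5/4}\sqrt{CLK/\epsilon})$. (b) For constant $H$, the dependence on $C$, $L$ and $K$ is optimal up to logarithms. The factor $\epsilon^{-1/2}$ is necessary whenever the sequence of deployed policies is private. (c) For MDPs with Bellman eluder dimension $d$, we give an $\epsilon$-private algorithm with regret $O(H\sqrt{dLK})+\tilde O(H^2d^2L/\epsilon)$, so the cost of privacy is only additive. Neither $C$ nor $d$ has to be known.

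## 1 Introduction

An algorithm is differentially private if replacing the data of one person has little effect on the distribution of its output [DMNS06]. Under *continual observation*, the data arrives over time and the requirement applies to the whole sequence of outputs [DNPR10, CSS11].

Episodic reinforcement learning (RL) is a problem of this kind in which the outputs also determine the future inputs. Before each of $K$ episodes the learner deploys a policy. A new user follows it for $H$ steps, and the learner sees her trajectory. The standard privacy notion here is *joint differential privacy* (JDP): the actions shown to all other users must be differentially private in the data of any one user [KPRU14, VBKW20].

For large state spaces, the learner relies on a class of candidate value functions. Without privacy, the algorithm GOLF has regret of order $\sqrt K$ when the *Bellman eluder dimension* is bounded [JLM21], and also when the *coverability* is bounded [XFBJK23]. He and Zhou [HZ26] obtained a JDP algorithm under coverability with regret of order $K^{3/5}$. To our knowledge this is the best private bound for general function classes, and it has been open whether $\sqrt K$ can be attained.

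We show that it can. Our starting point is the continual histogram algorithm of Henzinger, Sricharan and Steiner [HSS23]. It cuts the stream into intervals by a rule that reads raw data only from the current interval and sees everything older through private releases. Each item then pays for only one cut. We use this idea directly for the Bellman eluder dimension. For coverability, we give every state–action pair its own partition of time. Table 1 lists the results.

| Setting | without privacy | previous private | our upper | lower | comment |
|---|---|---|---|---|---|
| Coverability $C$ | $\tilde O(H\sqrt{CLK})$ | order $K^{3/5}$ | $\tilde O(H^{5/4}\sqrt{CLK/\epsilon})$ | $\tilde\Omega(\sqrt{CLK/\epsilon})$ | $\delta>0$ |
| Bellman eluder dimension $d$ | $O(H\sqrt{dLK})$ | – | $O(H\sqrt{dLK})+\tilde O(H^2d^2L/\epsilon)$ | – | $\delta=0$ |

*Table 1: Expected regret. Our upper and lower bounds are for Definition 1, which implies JDP.*

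### 1.1 Overview of results

We call an algorithm *private* if its sequence of policies is differentially private in the trajectories (Definition 1). Throughout, $\epsilon\in(0,1]$ and $L=\ln(2KH|\mathcal F||\mathcal G|)$, where $\mathcal F$ is the class of value functions and $\mathcal G$ contains their Bellman backups. Section 2.3 states the assumptions.

**Coverability.** Our main result is the following.

**Theorem 1.** *For every $\delta\in(0,1)$ there is an $(\epsilon,\delta)$-private algorithm whose expected regret on every MDP with coverability $C$ is*
$$O\Big(H^{5/4}\log^{3/2}K\cdot\sqrt{\epsilon^{-1}\,CLK\log(KH/\delta)}\Big).$$
*The algorithm is not given $C$.*

**Lower bound.** For constant $H$, Theorem 1 is tight up to logarithmic factors.

**Theorem 2.** *Let $C\ge2$ and $D\ge1$ be integers, $\delta\le\epsilon/10$ and $K\ge10^4CD/\epsilon$. There are classes with $L=O(D\log K)$ such that every $(\epsilon,\delta)$-private algorithm has expected regret $\Omega(\sqrt{CDK/\epsilon})$ on some MDP that satisfies the assumptions and has $H=2$ and coverability at most $C$. The bound for $\epsilon=1$ holds for all algorithms, private or not.*

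**Bellman eluder dimension.** Under this measure, the multiplicative cost of privacy disappears.

**Theorem 3.** *There is an $(\epsilon,0)$-private algorithm whose expected regret on every MDP with Bellman eluder dimension $d$ is*
$$O\big(H\sqrt{dLK}+\epsilon^{-1}H^2d^2L\log^3K\big).$$
*The algorithm is not given $d$.*

The first term is the non-private bound of [JLM21].

We do not claim that the power of $H$ in Theorem 1 or the second term in Theorem 3 is optimal. Theorem 1 needs $\delta>0$. We prove that the factor $\epsilon^{-1/2}$ is necessary only under Definition 1, and a JDP algorithm that keeps each user's policy secret might avoid it. Like GOLF, our algorithms enumerate the function class.

### 1.2 Technical Overview

We suppress $H$ and logarithmic factors.

**Bellman eluder dimension.** GOLF plays the most optimistic hypothesis that fits the data. We select such a hypothesis privately and keep it until its residuals in the current interval cross a noisy threshold. Following [HSS23], we test all $H$ steps with a single sparse vector instance, and we bound the number of intervals by showing that each one makes progress. There are $\tilde O(d)$ intervals, so basic composition over the selections is affordable. We measure fit by a clipped squared loss, which moves the privacy noise out of the leading term.

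**Coverability.** Here few intervals do not suffice. There may be $\sqrt K$ rare regions of the state space, with each greedy policy exploring only one of them. With $m$ selections and advanced composition, the regret is about $CK/m+(CKL\sqrt m/\epsilon)^{1/2}$, and the best $m$ gives $K^{3/5}$. We need $m\approx\sqrt K$ selections at almost the price of one.

We therefore release, with each hypothesis $f$, a test that challenges $f$ on some region. We may then close the current interval *on that region only* and drop the records stored there. As in [HSS23], the fate of a record depends on other records only through private releases. We sample hypothesis and test jointly, so that the mean squared influence of a record on a release is bounded by its probability of being dropped. A record is dropped only once, so its privacy loss does not grow with $m$.

Dropping records biases the remaining ones. To detect Bellman errors of size $u$, the bias has to be $O(u)$. Privacy guarantees this if the records are $O(u)$-private, but for small $u$ that requires dropping too many of them.

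We resolve this by splitting the records at each scale $u$ into a *working* set and a *holdout* set. A test uses its working score, clamped to a window around its holdout score.

- The holdout has influence only when the two scores disagree. It remains $O(u)$-private and therefore accurate.
- When the scores agree, we reduce the probability of dropping by a factor $u$.
- A description length argument shows that drops caused by disagreement are not much more frequent than these rare drops.

Finally, coverability enters through a short counting argument. Most records collected where the current hypothesis is wrong are either dropped or lie where many later hypotheses are wrong. We bound both kinds.

### 1.3 Related work

**Private reinforcement learning.** JDP in tabular MDPs is studied in [VBKW20, QW23], and with linear structure in [LGLP21, Zho22, He26]. For linear contextual bandits, [SS18] gave the first bounds, and an additive privacy cost is obtained in [CLRS25, Zho26]. Other recent work on private contextual bandits includes [ALRMS26, SALZ26]. The closest work to ours is [HZ26].

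**Function approximation.** Our tests follow GOLF [JLM21], and a non-private variant with few policy switches appears in [XWY24]. Nested exponential weights with an optimistic prior are due to [DMZZ21]. The bucket argument in Section 3 is from [RV13].

**Privacy techniques.** Private partitions of a stream go back to [DNRR15], and [HSS23] feeds private outputs back into the partition. Clipped tests come from robust and private hypothesis testing [Hub65, CKMSU19]. Charging only the individuals that an output touches appears in [GLMRT10, KMS21, CL23]. Our two sets of records are inspired by the reusable holdout and the description length bounds of [DFHPRR15]. Lemma 5 uses the monitor technique of [BNSSSU16].

## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$, and $\log$ has base 2. We assume that $K$ is a power of two and exceeds an absolute constant. Otherwise we round it up and stop early.

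### 2.1 Differential Privacy Preliminaries

We use the adaptive continual release model of [JRSS23].

**Definition 1.** Before each episode the algorithm publishes a policy, and an adversary then supplies a trajectory. In at most one episode of its choice, the adversary supplies two *challenge* trajectories. The algorithm receives the first on side 1 and the second on side 2. It is *$(\epsilon,\delta)$-private* if, for every adversary and every event $E$ determined by its view, including its coins,
$$\Pr{}_1[E]\le e^\epsilon\Pr{}_2[E]+\delta .$$

This implies JDP: let the adversary run each user on the published policy, and use the one user that differs as the challenge. In privacy proofs we condition on the adversary's coins.

**Fact 1** (AboveThreshold [DR14, LSL17]). *AboveThreshold with parameter $\epsilon'$ and sensitivity $\Delta$ adds one $\mathrm{Lap}(2\Delta/\epsilon')$ variable to all thresholds and a fresh $\mathrm{Lap}(4\Delta/\epsilon')$ variable to each query. It stops at the first query that exceeds its threshold. If every query value changes by at most $\Delta$, the probability of each outcome changes by a factor of at most $e^{\epsilon'}$. On $N$ queries, all noise terms are $O(\Delta\log(2N/\beta)/\epsilon')$ with probability $1-\beta$.*

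The next lemma is the form in which we use the idea of [HSS23]. A *release* is a published value that is sampled with fresh randomness from a finite set. The *transcript* consists of all releases and all interval endpoints.

**Lemma 1.** *Suppose that each interval of episodes is closed by its own AboveThreshold instance with parameter $\epsilon/2$. Suppose that its thresholds are public, and that its queries depend only on the transcript so far and on the trajectories of that interval. Then for every transcript, the log-likelihood ratio between the two sides is at most $\epsilon/2$ plus the sum of the conditional log-likelihood ratios of the releases.*

*Proof.* A transcript determines all trajectories on both sides, and hence the inputs of all releases and all instances. These use independent randomness, so the probability of the transcript is a product with one factor for each. Among the instances that close intervals, only the one that receives the challenge has different inputs on the two sides. Fact 1 bounds its factor. ∎

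### 2.2 Probability Preliminaries

**Fact 2.** *If $\mathbb E[e^{y_k}\mid\text{past}]\le1$ for all $k\le n$, then $\Pr[\sum_{k\le n}y_k\ge t]\le e^{-t}$. If $\xi$ has mean zero and lies in an interval of length 2, then $\mathbb Ee^{t\xi}\le e^{t^2/2}$.*

A *soft tree* is a finite rooted tree with real values at its leaves. Each inner node $\nu$ is a *max node* ($\theta_\nu=1$) or a *min node* ($\theta_\nu=-1$), and has value
$$\mathrm{val}(\nu)=\theta_\nu\ln\sum_{c\text{ child of }\nu}e^{\theta_\nu\mathrm{val}(c)} .$$
To *sample a leaf*, we start at the root and move from $\nu$ to its child $c$ with probability $e^{\theta_\nu(\mathrm{val}(c)-\mathrm{val}(\nu))}$.

**Lemma 2.**

(a) *At a node with $N$ children, the value of the sampled child is within $\ln N+t$ of the value of the node, except with probability $e^{-t}$.*

(b) *Let the depth be at most 4, and change each leaf value by $D(\text{leaf})$, where $|D|\le a\le1/4$. Let $P$ and $P'$ be the leaf distributions before and after, and let $Y=\ln(P/P')$. Then $|Y|\le8a$ and $\mathbb E_PY^2\le256\,\mathbb E_PD(\text{leaf})^2$.*

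*Proof.* For (a), each child that is farther away has probability at most $e^{-t}/N$.

For (b), let $D(\nu)$ be the change of $\mathrm{val}(\nu)$. Then $D(\nu)=\theta_\nu\ln\mathbb E_P[e^{\theta_\nu D(c)}\mid\nu]$. Hence $|D(\nu)|\le a$ and
$$|D(\nu)|\le\tfrac{e^a-1}{a}\,\mathbb E_P[|D(c)|\mid\nu]\le1.14\,\mathbb E_P[|D(c)|\mid\nu].$$
Since $1.14^4\le2$, we get $|D(\nu)|\le2\,\mathbb E_P[|D(\text{leaf})|\mid\nu]$. The variable $Y$ is a signed sum of at most 8 terms $D(\nu)$ along the sampled path. By Jensen's inequality, each term has $L_2$ norm at most $2\|D(\text{leaf})\|_2$. ∎

### 2.3 Problem Definitions

An episodic MDP has a fixed initial state $s_1$, finitely many actions, and random rewards $r_h\ge0$ with $\sum_{h\le H}r_h\le1$. We write $z_h=(s_h,a_h)$. For a policy $\pi$, let $V^\pi$ be its expected total reward and $d_h^\pi$ the law of $z_h$. Let $V^*=\max_\pi V^\pi$.

A *hypothesis* is a tuple $f=(f_1,\dots,f_H)$ of functions from state–action pairs to $[0,1]$, with $f_{H+1}=0$. Its greedy policy, with ties broken in a fixed way, is $\pi_f$. It predicts the value $v(f)=\max_af_1(s_1,a)$. Its *residual*, *Bellman error* and *noise* are
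$$\rho_h(f)=f_h(z_h)-r_h-\max_af_{h+1}(s_{h+1},a),\qquad b_h^f(z)=\mathbb E[\rho_h(f)\mid z_h=z],\qquad\xi_h(f)=\rho_h(f)-b^f_h(z_h).$$
All three have absolute value at most 2. Given the history up to $z_h$, the noise has mean zero and lies in an interval of length 2. A superscript $k$ refers to episode $k$. Telescoping gives
$$v(f)-V^{\pi_f}=\sum_h\mathbb E_{\pi_f}\,b_h^f(z_h).\tag{1}$$

> **RL with general function approximation**
>
> **Given:** a finite set $\mathcal F$ of hypotheses and a finite set $\mathcal G$ of functions from state–action pairs to $[0,2]$.
>
> **Realizability:** some $f^*\in\mathcal F$ has $|b_h^{f^*}|\le1/K$ everywhere, for all $h$.
>
> **Completeness:** for all $f\in\mathcal F$ and $h$, some $g_{f,h}\in\mathcal G$ has $|f_h-g_{f,h}-b_h^f|\le1/K$ everywhere.
>
> **Goal:** publish policies $\pi_1,\dots,\pi_K$ with small regret $\sum_k(V^*-V^{\pi_k})$.
>
> **Neighboring definition:** one trajectory is replaced (Definition 1).

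The usual assumptions are the exact versions of these. The slack $1/K$ lets us replace an infinite class by a sup-norm cover. It also allows a random, private initial state: prepend a dummy step whose value functions are constants on a grid. The assumptions are needed only for accuracy, not for privacy. Backward induction on $h$ shows that
$$v^*:=v(f^*)\ge V^*-H/K.\tag{2}$$

The *coverability* [XFBJK23] is the least $C$ for which there are distributions $\mu_h$ with $d_h^{\pi_f}\le C\mu_h$ for all $h$ and $f\in\mathcal F$.

The *Bellman eluder dimension* [JLM21] is the length $d$ of the longest sequence $\pi_1,\dots,\pi_d$ of greedy policies with the following property, for some $h$ and some $\eta\ge K^{-1/2}$. For each $i$, some $f\in\mathcal F$ has
$$|\mathbb E_{\pi_i}b_h^f|>\eta\qquad\text{and}\qquad\sum_{l<i}(\mathbb E_{\pi_l}b_h^f)^2\le\eta^2 .$$
We take $d\ge1$.

## 3 Bellman Eluder Dimension

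The algorithm selects one hypothesis per interval. For interval $j$, let $\gamma_j=\epsilon/(8j(1+\ln K))$ and let $\psi_j$ clip its argument to $[-\gamma_j,\gamma_j]$. Define $\varphi_j(t)=t\psi_j(t)=\min(t^2,\gamma_j|t|)$. Writing $e^k=f_h(z_h^k)-g(z_h^k)$, we score a hypothesis by
$$S_j(f)=\max_{h,\;g\in\mathcal G}\ \sum_{k\text{ before interval }j}\psi_j(e^k)\big(\rho_h^k(f)-e^k/2\big).$$
Each term has absolute value at most $2\gamma_j$, so $S_j(f)$ has sensitivity $4\gamma_j$. Below, $c_1$ and $c_2$ are sufficiently large absolute constants.

> **Algorithm 1.** For $j=1,2,\dots$:
>
> 1. Scan $\mathcal F$ in order of decreasing $v(f)$. Run AboveThreshold with parameter $4\gamma_j$ on the queries $-S_j(f)$, with threshold $-c_1L$. Release the hypothesis $f^j$ at which it stops, or a fixed one if it does not stop.
> 2. Start an AboveThreshold instance with parameter $\epsilon/2$ and sensitivity 3, and play $\pi_{f^j}$.
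> 3. After the $n$-th episode of the interval, query $\max_h|\sum_k\rho_h^k(f^j)|$, summed over the interval, with threshold $c_2(\sqrt{Ln}+L/\gamma_j)$. Close the interval when the instance stops.

### 3.1 Privacy

By Fact 1, the releases contribute at most $\sum_{j\le K}4\gamma_j\le\epsilon/2$ to the log-likelihood ratio. By Lemma 1, the algorithm is $(\epsilon,0)$-private.

### 3.2 Accuracy

Let $\Delta_{j,h}=|\mathbb E_{\pi_{f^j}}b_h^{f^j}|$.

**Lemma 3.** *With probability $1-O(1/K)$, the following hold for all $j$.*

1. *$v(f^j)\ge v^*$.*
2. *$\sum_{k\text{ before interval }j}\varphi_j(\mathbb E_{\pi_k}b_h^{f^j})=O(L)$ for all $h$.*
3. *If interval $j$ is still open after $n$ episodes, then $n\varphi_j(\Delta_{j,h})=O(L)$ for all $h$. If it closes after $n$ episodes, then $n\varphi_j(\Delta_{j,h})\ge L$ for some $h$.*

*Proof.* We take union bounds over $e^{O(L)}$ choices of $j,f,g,h$ and ranges of episodes. Omitting indices, a term of the score equals $\psi(e)\xi+\psi(e)b-\varphi(e)/2$. Note that $\psi^2\le\varphi\le1$.

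For $f^*$, the middle terms sum to at most 1, and $\mathbb E\exp(\psi(e)\xi-\varphi(e)/2)\le1$. By Fact 2, $S_j(f^*)=O(L)$. The noise in step 1 is also $O(L)$. For large $c_1$ the scan therefore stops at $f^*$ or earlier. This gives item 1, and also $S_j(f^j)=O(L)$.

Now take any $f$ and $g=g_{f,h}$. Then $|e-b|\le1/K$, so the term is at least $t-1/K$, where $t=\psi(e)\xi+\varphi(e)/2$. Given the earlier episodes,
$$\mathbb Ee^{-t/2}\le\mathbb E_{\pi_k}e^{-\varphi(e)/8}\le\exp(-\mathbb E_{\pi_k}\varphi(e)/16).$$
By Fact 2, $S_j(f)\ge\frac18\sum_k\mathbb E_{\pi_k}\varphi(e)-O(L)$. The function $\varphi$ is 1-Lipschitz. The convex Huber function, equal to $t^2$ for $|t|\le\gamma_j$ and to $2\gamma_j|t|-\gamma_j^2$ otherwise, lies between $\varphi$ and $2\varphi$. So $\mathbb E\varphi(e)\ge\varphi(\mathbb Eb)/2-1/K$, and item 2 follows.

By Hoeffding's inequality and Fact 1, the noise-adjusted query in step 3 is within $O(\sqrt{Ln}+L/\gamma_j)$ of $n\max_h\Delta_{j,h}$. For large $c_2$, an open interval thus has $n\max_h\Delta_{j,h}=O(\sqrt{Ln}+L/\gamma_j)$. An interval that closes has $n\max_h\Delta_{j,h}\ge\sqrt{Ln}+L/\gamma_j$. This gives item 3. ∎

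*Proof of Theorem 3.* Condition on the event of Lemma 3. Its complement adds $O(1)$ to the expected regret. Let $J$ be the number of intervals and $\varphi=\varphi_J$, so that $\varphi\le\varphi_j$ for all $j$. Fix $h$, let $b_k$ be the Bellman error at step $h$ of the hypothesis used in episode $k$, and let $\Delta_k=|\mathbb E_{\pi_k}b_k|$. By items 2 and 3,
$$\sum_{i<k}\varphi(\mathbb E_{\pi_i}b_k)\le\Lambda=O(L)\qquad\text{for all }k.$$

Fix $\eta\ge K^{-1/2}$, and go through the episodes with $\Delta_k>\eta$ in order. Put $k$ into the first bucket whose members $i$ satisfy $\sum_i(\mathbb E_{\pi_i}b_k)^2\le\eta^2$. Each bucket has at most $d$ members. The map $t\mapsto\varphi(\sqrt t)$ is increasing and subadditive, so every bucket that $k$ skips contributes at least $\varphi(\eta)$ to the sum above. Hence
$$|\{k:\Delta_k>\eta\}|\le d\,(1+\Lambda/\varphi(\eta)).$$

Sum this over $\eta=2^iK^{-1/2}<2$. Using $\varphi(2\eta)\le4\varphi(\eta)$ and $1/\varphi(\eta)\le\eta^{-2}+(\gamma_J\eta)^{-1}$, and bounding the count by $K$ when $\eta$ is small, we obtain
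$$\sum_k\varphi(\Delta_k)=O(dL\log K),\qquad\sum_k\Delta_k=O\big(\sqrt{dLK}+dL\log K/\gamma_J\big).$$
For $J/2\le j<J$ we have $\varphi_j\le2\varphi$. By item 3, each such interval contributes at least $L/2$ to the first sum for some $h$. Thus $J=O(Hd\log K)$ and $1/\gamma_J=O(Hd\log^2K/\epsilon)$. By (1), (2) and item 1, the regret is at most $H$ plus the second sum added over all $h$. ∎

## 4 Coverability

We first give an algorithm with a fixed number $m=2^M$ of rounds, where $2\le m\le K$. Each round has $n=K/m$ episodes. Section 4.4 chooses $m$. Set
$$\delta_0=\tfrac13\min\Big(\delta,\frac1{HK^3}\Big),\qquad\gamma=\frac{\epsilon}{3200\sqrt H\ln(e/\delta_0)},\qquad\lambda=\frac{\gamma n}{720HM^2}.$$

**Records.** Each episode $k$ receives an independent uniform *label*. The label consists of a *scale* $u\in\{\frac12,\frac14,\dots,\frac1m\}$ and a sign $\sigma_k$. We call the episode *working* if $\sigma_k=1$ and *holdout* if $\sigma_k=-1$. Its $H$ *records* $(z_h^k,r_h^k,s_{h+1}^k)$ are added to a store. A record from step $h$ of an episode with scale $u$ has *type* $(h,u)$.

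**Tests.** A *test* is a tuple $q=(h,u,g,w)$, where $g\in\mathcal G$ and $w\in\{\frac12,\frac14,\dots,\frac1K\}$ is a weight. For a hypothesis $f$ and a test $q$, define
$$\psi(z)=\begin{cases}\operatorname{sign}(f_h(z)-g(z))&\text{if }|f_h(z)-g(z)|\ge8u,\\0&\text{otherwise.}\end{cases}$$
Let $A=A(f,q)$ be the set of working episodes that have a stored record of type $(h,u)$ with $\psi(z_h^k)\ne0$. Let $B=B(f,q)$ be the corresponding set of holdout episodes. Put $\ell_k=\psi(z_h^k)\rho_h^k(f)-4u-uw$, so that $|\ell_k|\le4.25$. The working score and the two ends of the holdout window are
$$s_0=\gamma uw\sum_{k\in A}\ell_k,\qquad s_\pm=\gamma uw\Big(\sum_{k\in B}\ell_k\pm u|B|\Big)\pm12L .$$

**The tree.** The root is a min node with one child for each $f\in\mathcal F$. Each $f$ is a max node with one child for each test $q$. Each $(f,q)$ is a min node with two children: the leaf $(f,q,+)$, and a max node with the leaves $(f,q,0)$ and $(f,q,-)$. The leaf $(f,q,i)$ has value $s_i-\lambda v(f)$.

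We write $s(f,q)-\lambda v(f)$ and $S(f)-\lambda v(f)$ for the values of the nodes $(f,q)$ and $f$. Since $s_-\le s_+$,
$$s(f,q)\le s_+,\qquad|s(f,q)-\operatorname{median}(s_-,s_0,s_+)|\le1.\tag{3}$$

> **Algorithm 2.** Start with an empty store. For $j=1,\dots,m$:
>
> 1. Sample and release a leaf $(f^j,q^j,i)$, where $q^j=(h,u,g,w)$. Call the round *ordinary* if $i=0$ and *disputed* otherwise.
> 2. Flip and release a coin. It succeeds with probability $uw^2$ in an ordinary round and $w^2$ in a disputed round.
> 3. If it succeeds, *drop* the step-$h$ records of all episodes in $A(f^j,q^j)\cup B(f^j,q^j)$.
> 4. Play $\pi_{f^j}$ for $n$ episodes and store their records.

Whether a record is still stored depends only on its type, its round, its state–action pair and the transcript.

### 4.1 Privacy

**Lemma 4.** *Fix all labels, and allow the two challenge trajectories to carry different labels. Then the transcript of Algorithm 2 is $(\epsilon/8,3\delta_0)$-private. If both challenge trajectories are holdout with scale $u$, it is $(u/8,3\delta_0)$-private.*

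*Proof.* We compare a run that stores a challenge episode of scale $u$ with a run that stores neither challenge. Given the transcript so far, all other stored records are the same in both runs. In either run, let $I_j$ indicate that the releases of round $j$ would drop a not yet dropped record of the challenge episode. Then $\sum_jI_j\le H$.

The episode affects a leaf $(f,q,i)$ only if it belongs to $A(f,q)\cup B(f,q)$, and then by at most $5\gamma uw$. A working episode affects only leaves with $i=0$, and a holdout episode only leaves with $i=\pm$. So the change $D$ of the leaf values satisfies
$$D(\text{leaf})^2\le\kappa\Pr[I_j=1\mid\text{leaf}],\qquad\kappa=\begin{cases}25\gamma^2u&\text{(working)},\\25\gamma^2u^2&\text{(holdout)}.\end{cases}$$

Let $P$ be either of the two runs and $P'$ the other, and let $Y_j$ be the conditional log-likelihood ratio of round $j$. Given the leaf, the coin has the same law in both runs. We take expectations under $P$, given the earlier rounds, and write $p=\Pr[I_j=1]$. By Lemma 2(b),
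$$|Y_j|\le8\sqrt\kappa,\qquad\mathbb EY_j^2\le256\kappa p .$$

Let $\alpha=1/(40\sqrt{\kappa H})$. Then $\alpha\ge1$ and $|\alpha Y_j|\le1/5$. We use $e^t\le1+t+t^2$ for $|t|\le1$. From $\mathbb Ee^{-Y_j}=1$ we get $\mathbb EY_j\le\mathbb EY_j^2$. Therefore $\mathbb Ee^{\alpha Y_j}\le1+512\alpha^2\kappa p=1+0.32\,p/H$, and
$$\mathbb Ee^{\alpha Y_j-I_j/H}\le1+0.32\,p/H-(1-e^{-1/H})\,e^{-1/5}p\le1 .$$
By Fact 2, except with probability $\delta_0$,
$$\sum_jY_j\le\epsilon_0:=\ln(e/\delta_0)/\alpha .$$
Hence $P(E)\le e^{\epsilon_0}P'(E)+\delta_0$ for all events $E$. Here $\epsilon_0=\epsilon\sqrt u/16$ for a working episode and $\epsilon_0=\epsilon u/16$ for a holdout episode. Passing from side 1 to the run without a challenge, and from there to side 2, proves the lemma. ∎

### 4.2 Accuracy

Write $v_j=v(f^j)$ and $\Gamma_j=\lambda(v_j-v^*)+37L$. The analysis has four steps:

1. The holdout is accurate although records are dropped adaptively (Lemma 5).
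2. The released hypothesis is optimistic and wrong on few stored records (Lemma 6).
3. Few holdout records are dropped (Lemma 7).
4. Coverability turns these facts into a regret bound (Lemma 8).

**Lemma 5.** *With probability at least $1-9/K$, in every round and for all $f$ and $q=(h,u,g,w)$,*
$$\Big|\sum_{k\in B(f,q)}\psi(z_h^k)\,\xi_h^k(f)\Big|\le u|B(f,q)|+320L/u .$$

Every node has at most $e^{2L}$ children. By Lemma 2(a), with probability at least $1-1/K$, every sampled child in every round is within $5L$ of its parent. Let $\mathcal E_0$ be the event that this and Lemma 5 both hold.

**Lemma 6.** *On $\mathcal E_0$, the following hold in every round $j$.*

1. *$\Gamma_j\ge3L$.*
2. *For every type $(h,u)$, at most $4\Gamma_j/(\gamma u^2)$ stored holdout records of that type have $|b_h^{f^j}(z_h^k)|\ge9u$.*
3. *The released pair $(f^j,q^j)$ satisfies $\min(|A|,|B|)\le4\Gamma_j/(\gamma u^2w^2)$.*

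A *drop of type* $(h,u)$ is a round in which the coin succeeds and the test has this $h$ and $u$.

**Lemma 7.** *There is an event $\mathcal E\subseteq\mathcal E_0$ of probability at least $1-11/K$ on which the following holds for every type $(h,u)$. If $O$ is the set of ordinary drops of this type, then the number of holdout records of this type that are ever dropped is at most*
$$\sum_{j\in O}\frac{16\,\Gamma_j}{\gamma u^2w_j^2}+\frac{600L(|O|+1)}{u^2},$$
*where $w_j$ is the weight of $q^j$.*

The *shortfall* of a run is $\mathrm{Sh}=n\sum_j(v_j-V^{\pi_{f^j}})$.

**Lemma 8.** *On $\mathcal E$ we have $v_j\ge V^*-O(HM^2mL/\gamma)/K$ for all $j$. Moreover,*
$$\mathbb E\,\mathrm{Sh}=O\big(HM^2mL/\gamma+HMCK/m\big).$$

### 4.3 Accuracy proofs

*Proof of Lemma 5.* Condition on the labels and fix a type $(h,u)$. An *index* $i=(j,f,g,\pm)$ consists of a round, a hypothesis, a function and a sign. There are at most $e^L$ indices. Let $B_i$ be the corresponding set $B$ in round $j$, and let
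$$X_i=\sum_{k\in B_i}\big(\pm\psi(z_h^k)\xi_h^k(f)-u\big).$$
Add a dummy index $\bot$ with $X_\bot=320L/u$. After the run, a monitor picks an index $I$ with probability proportional to $e^{uX_I/64}$. We bound $\mathbb E[X_I\mathbf 1(I\ne\bot)]$ from above and from below.

Fix a holdout episode $k$ of scale $u$. Consider an adversary that simulates the MDP. Its challenge consists of trajectory $k$ and a copy that agrees with it up to $z_h^k$ and then continues independently. Given the transcript, exchanging the two changes each $X_i$ by at most 4. So the monitor's probabilities change by a factor of at most $e^{u/8}$. Together with Lemma 4, the view and $I$ are jointly $(u/4,3\delta_0)$-private.

Let $Z=\mathbf 1(I\ne\bot,\ k\in B_I)$. It depends on episode $k$ only through the common pair $z_h^k$, so by symmetry $\mathbb EZ$ is the same on both sides. Let $t=\pm\psi\xi$ be evaluated at index $I$ on the *first* trajectory. On side 2 the continuation of that trajectory is never used, so $\mathbb E_2[Zt]=0$. Since $0\le Z(2+t)\le4$,
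$$\mathbb E_1[Z(2+t)]\le2e^{u/4}\,\mathbb EZ+12\delta_0\le(2+u)\,\mathbb EZ+12\delta_0 .$$
Summing over $k$ gives $\mathbb E[X_I\mathbf 1(I\ne\bot)]\le12K\delta_0$.

For the lower bound, compare each index with $\bot$. The event $\{I\ne\bot,\ X_I<1\}$ has probability at most $p=e^{L+1-5L}\le e^{-3L}$, and $X_I\ge-3K$ always. Call the run *bad* if some $X_i$ exceeds $X_\bot$. In a bad run, $I\ne\bot$ with probability at least $1/2$. Hence
$$\mathbb E[X_I\mathbf 1(I\ne\bot)]\ge\Pr[\text{bad}]/2-p-3Kp .$$
It follows that $\Pr[\text{bad}]\le24K\delta_0+8Kp\le9/(HK^2)$. A union bound over the $HM$ types finishes the proof. ∎

*Proof of Lemma 6.* We use $1/K\le u$ and $320\gamma\le1$.

For $f^*$ and any test, Lemma 5 and realizability give $\sum_B\ell_k\le-2u|B|+320L/u$. Hence $s_+\le13L$, and $S(f^*)\le15L$ by (3). The root is a min node, so
$$S(f^j)\le\lambda(v_j-v^*)+20L=\Gamma_j-17L.\tag{4}$$

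For $f=f^j$, consider the test $(h,u,g_{f,h},\frac12)$. By completeness, $\psi(z)\ne0$ wherever $|b_h^f(z)|\ge9u$. Also $\psi(z)b_h^f(z)\ge7u$ wherever $\psi(z)\ne0$. By Lemma 5, $\sum_B\ell_k\ge1.5u|B|-320L/u$. So by (3),
$$S(f^j)\ge s_--1\ge\gamma u^2|B|/4-14L .$$
With (4), this gives items 1 and 2. It also shows that $S(f^j)\ge-14L$.

For item 3, the case $w=1/K$ follows from item 1, since $|A|\le K$. Otherwise let $q'$ be $q^j$ with $w$ halved. Each of $s_0,s_-,s_+$ is a quadratic in $w$. Its leading coefficient is $-\gamma u^2|A|$ or $-\gamma u^2|B|$, and its constant term is at least $-12L$. Therefore
$$s_i(q')\ge s_i(q^j)/2+\gamma u^2w^2\min(|A|,|B|)/4-6L\qquad\text{for }i\in\{0,-,+\},$$
and the same inequality holds for the medians. We have $s(f^j,q')\le S(f^j)$ and $s(f^j,q^j)\ge S(f^j)-5L$. By (3) and (4),
$$\gamma u^2w^2\min(|A|,|B|)/4\le S(f^j)/2+10L\le S(f^j)+17L\le\Gamma_j.\qquad∎$$

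*Proof of Lemma 7.* Fix a type $(h,u)$. A *script* is a list of entries $(j,f,g,w,\text{mode})$ with increasing $j$, where the mode is one of $+$, $-$, *count* and *none*. There are at most $e^{2Lr}$ scripts with $r$ entries.

Fix a script. Assign each episode $k$ of scale $u$ to the first entry whose round is later than its own and whose $\psi$ is nonzero at $z_h^k$, if there is one. With $\ell_k$ computed for that entry, define
$$y_k=\begin{cases}\frac u{50}\big(\pm\sigma_k\ell_k-u\mathbf 1(\sigma_k=-1)\big)+\frac{u^2}{200}&\text{in mode }\pm,\\[2pt]0.4\cdot\mathbf 1(\sigma_k=-1)-0.8\cdot\mathbf 1(\sigma_k=1)&\text{in mode count},\end{cases}$$
and $y_k=0$ in all other cases.

The sign $\sigma_k$ is independent of the past and of trajectory $k$. In mode $\pm$, the bracket equals $-u/2+\sigma_kt$ with $|t|\le4.5$ and $t$ independent of $\sigma_k$. So $\mathbb Ee^{y_k}\le\exp(u^2(-0.01+0.00405+0.005))\le1$. In mode count, $\mathbb Ee^{y_k}=(e^{0.4}+e^{-0.8})/2\le1$. By Fact 2 and a union bound, with probability at least $1-1/K$,
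$$\sum_ky_k\le3L(r+1)\tag{5}$$
holds for all types, all $r$ and all scripts with $r$ entries. Let $\mathcal E$ be the intersection of this event with $\mathcal E_0$.

We apply (5) to the script that lists the actual drops of type $(h,u)$. The episodes assigned to an entry are then exactly its sets $A$ and $B$. We choose the modes as follows.

*Disputed drops.* If the leaf $+$ was sampled, then $s_+\le\max(s_0,s_-)+6L$. Since $s_+\ge s_-+24L$, this gives $s_+\le s_0+6L$. If the leaf $-$ was sampled, then $s_-\ge s_0-6L$. In both cases
$$\Big|\sum_{k\in A\cup B}\sigma_k\ell_k\Big|\ge u|B|+\frac{6L}{\gamma uw}.$$
With the matching sign as its mode, the entry contributes at least $3L+u^2|B|/200$ to (5).

*Ordinary drops with $|B|>4|A|$.* In mode count, the entry contributes at least $0.2|B|\ge u^2|B|/200$.

*Other ordinary drops.* We use mode none. By Lemma 6, $|B|\le4\min(|A|,|B|)\le16\Gamma_j/(\gamma u^2w_j^2)$.

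In (5), each disputed drop pays for its own $3L$. So the sets $B$ of the first two kinds have total size at most $600L(|O|+1)/u^2$. ∎

*Proof of Lemma 8.* On $\mathcal E$ we have $v_j\ge v^*-37L/\lambda$ by Lemma 6. With (2), this is the first claim.

For the second, fix a type $(h,u)$. Let $E_j=\{z:|b_h^{f^j}(z)|\ge9u\}$ and $d_j=d_h^{\pi_{f^j}}$. Let $U$ count the holdout records of this type whose pair $z_h^k$ lies in the set $E_j$ of their own round $j$. Then
$$\mathbb EU=\frac n{2M}\,\mathbb E\sum_jd_j(E_j).$$
Let $F_j$ be the set of $z\in E_j$ that lie in fewer than $1/u$ of the sets $E_{j+1},\dots,E_m$. Write $\Gamma=\sum_j\max(\Gamma_j,0)$. Every record counted by $U$ falls into one of three cases.

*Case 1: it is dropped at some time.* Given its leaf, an ordinary round drops with probability $uw_j^2$. In particular $\mathbb E|O|\le um$, and also $um\ge1$. So the bound of Lemma 7, with $\Gamma_j$ replaced by its positive part, has expectation at most $16\,\mathbb E\Gamma/(\gamma u)+1200Lm/u$.

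*Case 2: it is never dropped and is not in $F_j$.* Then it is counted by item 2 of Lemma 6 in at least $1/u$ rounds. On $\mathcal E$ there are at most $4\Gamma/(\gamma u)$ such records.

*Case 3: it lies in $F_j$.* The set $F_j$ is a function of the transcript. Apply Lemma 4 with episode $k$ and an independent labeled episode from the same policy as the challenge. The probability that $k$ is holdout, has scale $u$ and satisfies $z_h^k\in F_j$ is at most
$$e^{1/8}\,\frac{\mathbb E\,d_j(F_j)}{2M}+3\delta_0 .$$
Every $z$ belongs to at most $1/u$ of the sets $F_j$. By coverability,
$$\sum_jd_j(F_j)\le C\sum_j\mu_h(F_j)\le C/u .$$
So the expected number of these records is at most $nC/(Mu)+1$.

The complement of $\mathcal E$ adds at most 11 to $\mathbb EU$. Altogether,
$$9un\,\mathbb E\sum_jd_j(E_j)=18Mu\,\mathbb EU\le\frac{360M}\gamma\,\mathbb E\Gamma+O(MLm+nC).$$

Every number $b$ with $|b|\le2$ satisfies $|b|\le9/m+\sum_u9u\,\mathbf 1(|b|\ge9u)$. Using (1) and summing over the $HM$ types,
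$$\mathbb E\,\mathrm{Sh}\le\frac{360HM^2}\gamma\,\mathbb E\Gamma+O(HM^2Lm+HMnC).$$
Each $\Gamma_j$ is positive on $\mathcal E$ and at least $-\lambda$ always. By the choice of $\lambda$, the first term is therefore at most
$$\tfrac12\,\mathbb E\Big[n\sum_j(v_j-v^*)\Big]+O(HM^2mL/\gamma).$$
By (2), $n\sum_j(v_j-v^*)\le\mathrm{Sh}+H$. Rearranging proves the lemma. ∎

### 4.4 Extension to unknown $C$

We guess $C$ and let a private partition tell us when the guess is too small. For $i=0,1,\dots$, let
$$C_i=4^i,\qquad R_i=H\sqrt{C_iLK\log^3K/\gamma}.$$

> **Algorithm 3.** In interval $i=0,1,\dots$:
>
> 1. If $R_i\ge K$, play a fixed policy until the end.
> 2. Otherwise start a new run of Algorithm 2 with an empty store. Let $m$ be the largest power of two that is at most $\sqrt{\gamma C_iK/(L\log K)}$.
> 3. Run AboveThreshold with parameter $\epsilon/2$, sensitivity 1 and threshold $c_3R_i$. After each episode, query the sum over the interval of the predicted value minus the total reward. Close the interval when the instance stops.

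Here $c_3$ is a sufficiently large absolute constant. The condition $R_i<K$ implies $2\le m\le K$ and $1/\epsilon<K$.

*Proof of Theorem 1.* For privacy, repeat the proof of Lemma 4. In the run that stores neither challenge, let the closing queries use the first challenge trajectory. The bound on $\sum_jY_j$ is unchanged. The first comparison has no further loss, and by Lemma 1 the second loses at most $\epsilon/2$ more. So Algorithm 3 is $(5\epsilon/8,3\delta_0)$-private.

For the regret, condition on the start of an interval $i$ with $R_i<K$. We view the interval as a prefix of a complete run of Algorithm 2. By Lemma 8, the Azuma–Hoeffding inequality and Fact 1, the following hold with probability $1-O(1/K)$, for an absolute constant $c$:

- Every predicted value is at least $V^*-cR_i/K$.
- Every noise-adjusted query is within $O(\sqrt{K\log K}+\epsilon^{-1}\log K)\le cR_i$ of the shortfall so far.

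On this event, the regret of the interval is at most its shortfall plus $cR_i$, which is $O(R_i)$. So its expected regret is $O(R_i)$. This is also true if $R_i\ge K$.

Now suppose that $C_i\ge C$. Then $\mathbb E\,\mathrm{Sh}=O(R_i)$ by Lemma 8. On the event above, the shortfall of each episode is at least $-cR_i/K$. So $\mathrm{Sh}+cR_i$ is nonnegative and bounds the shortfall of every prefix. By Markov's inequality, the interval is closed with probability $O(1/c_3+1/K)\le1/4$.

Let $i_0$ be the first index with $C_{i_0}\ge C$. Since $R_{i+1}=2R_i$, the expected regret is
$$\sum_iO(R_i)\min(1,4^{i_0-i})=O(R_{i_0}).$$
Substituting $C_{i_0}\le4C$ and the value of $\gamma$ gives the theorem. ∎

## 5 Lower Bound

*Proof of Theorem 2.* Let $N=\lfloor\sqrt{\epsilon K/(CD)}\rfloor$. The first step gives no reward and leads to a uniform state in $[D]\times[N]$. We call $\{i\}\times[N]$ *block* $i$. The second step has one safe action, with reward $1/2$, and $C-1$ risky actions. In each block, at most one pair of a state and a risky action has reward 1. All other such pairs have reward 0.

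Let $\mathcal F$ consist of the optimal value functions of these MDPs, and let $\mathcal G$ consist of their components. All the MDPs have the same transitions, so realizability and completeness hold exactly. The coverability is at most $C$, and $L=O(D\log K)$.

Independently for each block, with probability $1/2$ choose no rewarding pair, and otherwise choose a uniform one. It suffices to show that each block contributes expected regret $\Omega(\sqrt{CK/(\epsilon D)})$.

Fix a block and the choices in all other blocks. Let $P_0$ be the law of the run when the block has no rewarding pair, and $P_p$ its law when the pair is $p$. Let $n_p$ count the episodes that play $p$, and let $t=\lfloor1/\epsilon\rfloor$.

Suppose first that $\sum_p\mathbb E_0n_p\ge N(C-1)(t+1)/4$. Each such episode costs $1/2$, so the regret under $P_0$ is $\Omega(NC/\epsilon)$, which is enough.

Otherwise, by Markov's inequality, at least half of the pairs $p$ have $P_0(n_p\le t)\ge1/2$. Fix one of them. In hybrid $l$, the first $l$ plays of $p$ are rewarded and later plays are not. Consecutive hybrids differ by one challenge in the sense of Definition 1. Hybrid 0 is $P_0$, and hybrid $t$ gives the event $n_p\le t$ the same probability as $P_p$. Hence
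$$P_p(n_p\le t)\ge e^{-t\epsilon}/2-t\delta\ge0.08 .$$
The state of $p$ is visited a binomial number of times, with mean $\mu=K/(DN)\ge100/\epsilon$. By Chebyshev's inequality, it is visited fewer than $\mu/2$ times with probability at most $0.04$. So with probability at least $0.04$, the regret at this state is at least $(\mu/2-t)/2\ge\mu/5$. Since $\mu\ge\sqrt{CK/(\epsilon D)}$, this is again enough.

For $\epsilon=1$, the same argument with $t=0$ makes no use of privacy. ∎
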